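\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{A short proof of Walker's Conjecture for planar polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walker's Conjecture, proved by Farber, Hausmann and Sch\"utz for normal length vectors and by Sch\"utz in general, says that the cohomology ring of a planar polygon space determines the chamber of its length vector up to permutation. We give a short self-contained proof, which needs only rational coefficients. We count the short subsets containing a given bar by means of the ranks of multiplication by classes of degree one. By an observation of Chow on threshold functions, these counts determine the chamber. Neither fundamental groups nor Gubeladze's theorem on monoid rings are used.
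\end{abstract}

\maketitle

\section{Introduction}

A \emph{length vector} is an element $\ell=(\ell_1,\ldots,\ell_n)$ of $\R^n_{>0}$, where $n\geq 3$. The shapes of closed polygons in the plane with these side lengths form the \emph{planar polygon space}
\[
\M_\ell=\Big\{z\in T^n\,\Big|\,\sum_{j=1}^n\ell_jz_j=0\Big\}\Big/SO(2),\qquad T^n=(S^1)^n\subset\C^n.
\]
We call $\ell$ \emph{generic} if it lies on none of the hyperplanes $\pm\ell_1\pm\cdots\pm\ell_n=0$. The components of the set of generic vectors are the \emph{chambers}. Moving $\ell$ inside a chamber or permuting its entries leaves the diffeomorphism type of $\M_\ell$ unchanged, and Walker proposed the following converse.

\begin{conjecture}[Walker \cite{walker}]\label{conj}
If $\ell,\ell'\in\R^n_{>0}$ are generic and the graded rings $H^\ast(\M_\ell;\Z)$ and $H^\ast(\M_{\ell'};\Z)$ are isomorphic, then some permutation of $\ell'$ lies in the chamber of $\ell$.
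\end{conjecture}

This was settled in the two papers \cite{fahasc} and \cite{schuetz}. Our purpose is to give a simpler proof, which also shows that rational coefficients suffice.

\begin{theorem}\label{main}
If $\ell,\ell'\in\R^n_{>0}$ are generic and the graded rings $H^\ast(\M_\ell;\Q)$ and $H^\ast(\M_{\ell'};\Q)$ are isomorphic, then some permutation of $\ell'$ lies in the chamber of $\ell$.
\end{theorem}

Tensoring an integral isomorphism with $\Q$, we obtain the original statement.

\begin{corollary}[Sch\"utz \cite{schuetz}]
Conjecture \ref{conj} holds.
\end{corollary}

Let us recall the earlier proof. The angles between the bars generate a subalgebra $B$ of the cohomology, which is the exterior face ring of a simplicial complex encoding the chamber. Farber, Hausmann and Sch\"utz \cite{fahasc} treated the \emph{normal} length vectors, for which $B$ contains all of $H^1$ and is therefore respected by isomorphisms. They recovered the complex from $B$ by a theorem of Gubeladze \cite{gubela}. For the other length vectors there are further classes of degree one, whose products can be non-zero; see also \cite[\S4]{davis}. Sch\"utz \cite{schuetz} divided these vectors into types. For the difficult types he computed the fundamental group and a presentation of the subring generated by $H^1$, by induction along a cobordism, and then modified a given isomorphism until Gubeladze's theorem applied.

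Two observations allow us to omit these steps. First, the complex is defined by a single linear inequality. By an argument of Chow \cite{chow}, it is therefore determined by its number of faces and the number of faces containing each vertex. The latter numbers are ranks of multiplication maps, and this replaces Gubeladze's theorem. Second, $B$ contains an ideal $K$ which is respected by isomorphisms and is killed by the additional classes of degree one. If we measure ranks using $K$, the products of the additional classes with each other never enter. The graded pieces of $K$ are among the annihilators of \cite[\S3]{schuetz}, where their dimensions help to separate the types. What is new here is the use of $K$ as a module. The types survive only in an elementary count of subsets.

Section \ref{seccomb} contains the combinatorics, including Chow's argument. Section \ref{secbal} gives direct proofs of the known facts about $B$ that we need, so that the paper relies only on textbook Morse theory and duality. In Section \ref{secinv} we study $K$ and prove Theorem \ref{main}.

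\section{Short subsets and long triples}\label{seccomb}

From now on all length vectors are generic and \emph{ordered}, meaning $\ell_1\leq\ldots\leq\ell_n$. We write $[m]=\{1,\ldots,m\}$ and $\ell(J)=\sum_{j\in J}\ell_j$. A set $J\subset[n]$ is \emph{short} if $\ell(J)<\frac12\ell([n])$, and \emph{long} otherwise. By genericity, a set is long exactly when its complement is short. Put
\[
\cS=\cS(\ell)=\{J\subset[n-1]\mid J\cup\{n\}\text{ is short}\}.
\]
Of two complementary subsets of $[n]$, one contains $n$. So $\cS$ determines all short subsets, and hence the chamber of $\ell$.

For a family $\cF$ of subsets of $[n-1]$, let $c_j(\cF)$ be the number of its members containing $j$.

\begin{lemma}[Chow \cite{chow}]\label{chow}
If $|\cF|=|\cS|$ and $c_j(\cF)=c_j(\cS)$ for all $j\in[n-1]$, then $\cF=\cS$.
\end{lemma}

\begin{proof}
Let $\theta=\frac12\ell([n])-\ell_n$. Then $\ell(J)-\theta$ is negative for $J\in\cS$ and positive for all other $J\subset[n-1]$. The sum of these numbers over $\cF$ is $\sum_j\ell_jc_j(\cF)-\theta|\cF|$, so it equals their sum over $\cS$. Cancelling the common terms leaves
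\[
\sum_{J\in\cF-\cS}(\ell(J)-\theta)=\sum_{J\in\cS-\cF}(\ell(J)-\theta).
\]
All terms on the left are positive and all terms on the right are negative, so both sums are empty.
\end{proof}

\begin{definition}
A \emph{long triple} is a long three-element subset of $[n-1]$. We split $\cS=\cG\sqcup\cK$, where
\begin{align*}
\cG&=\{J\subset[n-1]\mid J\text{ is disjoint from some long triple}\},\\
\cK&=\{J\in\cS\mid J\text{ meets every long triple}\}.
\end{align*}
We write $N$ for the set of $j\in[n-1]$ which lie in every long triple, so that $N=[n-1]$ if there is none. An index which lies in some but not all long triples is called \emph{intermediate}.
\end{definition}

Both $\cS$ and $\cG$ are \emph{shifted}: they are closed under passing to subsets, and under replacing an element $j\in J$ by an element $i<j$ with $i\notin J$. For $\cS$ this holds because $\ell_i\leq\ell_j$. For $\cG$, let $L$ be a long triple disjoint from $J$. If $i\notin L$, the new set is disjoint from $L$, and otherwise it is disjoint from the long triple $(L-\{i\})\cup\{j\}$.

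The next lemma restates the list of types in \cite[Lemma 2.6 and Remark 2.8]{schuetz}, and adds the value of $|\cG|$.

\begin{lemma}\label{types}
Let $n\geq4$, and put $Q=\{n-4,\ldots,n-1\}$ if $n\geq 5$. One of the following holds.
\begin{enumerate}
\item[(a)] For some $0\leq t\leq n-3$, the long triples are the $t$ sets $\{j,n-2,n-1\}$ with $n-3-t<j\leq n-3$. Then $|\cG|=2^{n-3}-2^{n-3-t}$.
\item[(b)] The long triples are the three triples in $Q$ containing $n-1$. Then $|\cG|=4\cdot2^{n-5}$.
\item[(c)] The long triples are the four triples in $Q$. Then $|\cG|=5\cdot2^{n-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J\subset[n-1]$ contains two elements of a long triple $L$, then $\ell(J\cup\{n\})\geq\ell(L)$. Thus
\begin{equation}\label{once}
|J\cap L|\leq1\quad\text{for all }J\in\cS\text{ and all long triples }L.
\end{equation}
Taking for $J$ the complement in $[n-1]$ of a long triple, we see that any two long triples share at least two elements.

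If all long triples contain $n-2$ and $n-1$, they are as in (a), since $\ell$ is ordered. Otherwise $n\geq5$ and some long triple is elementwise at most $\{n-4,n-3,n-1\}$, so the three triples in (b) are long. A long triple with an element outside $Q$ would have its other two elements in each of these three, whose intersection is only $\{n-1\}$. So the long triples are as in (b) or (c).

In (a), $\cG$ consists of the subsets of $[n-3]$ which do not contain all $t$ indices $j$. In (b) and (c), $J\in\cG$ if and only if $J\cap Q$ is empty or equal to $Q-L$ for a long triple $L$. This gives the values of $|\cG|$.
\end{proof}

\begin{corollary}\label{triples}
Let $n\geq 4$.
\begin{enumerate}
\item The numbers $n$ and $|\cG|$ determine the set of long triples.
\item The number $c_j(\cK)$ is the same for all intermediate $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
The values of $|\cG|$ in Lemma \ref{types} are pairwise distinct, which gives (1).

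For (2), we check that each $J\in\cK$ contains all intermediate indices or none. In case (a) such indices exist only for $t\geq2$, and they are then the $t$ indices $j$. If $J$ contains one of them, it avoids $n-2$ and $n-1$ by \eqref{once}. As it meets every long triple, it contains them all. In cases (b) and (c), any two elements of $Q$ lie in a common long triple, so $|J\cap Q|\leq1$ by \eqref{once}. As $J$ meets every long triple, the element of $J\cap Q$ lies in $N$, and $J$ contains no intermediate index.
\end{proof}

\section{The balanced subalgebra of a planar polygon space}\label{secbal}

All cohomology has rational coefficients. We write $d=n-3$ and $H=H^\ast(\M_\ell)$. Rotating $z_n$ to $-1$ identifies $\M_\ell$ with $F^{-1}(\ell_n)$, where
\[
F:T^{n-1}\to\C,\qquad F(z)=\sum_{j=1}^{n-1}\ell_jz_j.
\]
The image of $dF_z$ is the real span of the vectors $iz_j$. So if $F(z)$ is a positive real number, $z$ is a critical point exactly when $z\in\{\pm1\}^{n-1}$, and the image of $dF_z$ is then $i\R$. By genericity $\ell_n$ is a regular value. Hence $\M_\ell$ is a closed $d$-manifold, possibly empty, which we orient using the orientations of $T^{n-1}$ and $\C$.

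The ring $\Lambda=H^\ast(T^{n-1})$ is the exterior algebra on the coordinate classes $X_1,\ldots,X_{n-1}$. We write $X_J$ for the product of the $X_j$, $j\in J$, in increasing order, and use the same symbols for the restrictions to $\M_\ell$. The image $B\subset H$ of $\Lambda$ is called the \emph{balanced subalgebra}.

The following proposition is known. It combines the Betti number formula of \cite{walker,farsch} with \cite[Theorem 6]{fahasc} and \cite[Proposition 3.6]{schuetz}. The Morse function in the proof is due to Hausmann \cite{hausmann}, and the use of complex conjugation comes from \cite{farsch,fahasc}.

\begin{proposition}\label{balanced}
\leavevmode
\begin{enumerate}
\item The $X_J$ with $J\in\cS$ form a basis of $B$, and all other $X_J$ vanish in $B$.
\item There is a graded decomposition $H=B\oplus C$ with $BC\subset C$, such that the Poincar\'e pairing $B^k\times C^{d-k}\to\Q$ is perfect for every $k$. In particular $\dim H=2|\cS|$.
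\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $J\cup\{n\}$ is long, the bars in this set cannot all point in the same direction. So the projection of $\M_\ell$ to $T^J=(S^1)^J$ misses a point, and the pull-back $X_J$ of the top class vanishes.

Now let $J\in\cS$ and $\bar J=[n-1]-J$, so that $\ell(\bar J)>\ell_n+\ell(J)$. Let $\gamma$ be the loop in $T^{\bar J}$ which starts at $(-1,\ldots,-1)$, turns all coordinates together once around the circle, and then turns them back one at a time. The plane loop $\sum_{j\in\bar J}\ell_j\gamma_j$ first runs around the circle of radius $\ell(\bar J)$ about $0$. After that its real part is at most $2\ell_n-\ell(\bar J)<\ell_n-\ell(J)$. So it avoids the closed disc of radius $\ell(J)$ about $\ell_n$, and winds once around it. This disc contains $\ell_n-\sum_{j\in J}\ell_jz_j$ for all $z\in T^J$.

The loop $\gamma$ is null-homotopic, so it extends over $D^2$. The product of this extension with the identity of $T^J$ is a map of pairs
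\[
h:T^J\times(D^2,S^1)\to(T^{n-1},T^{n-1}-\M_\ell).
\]
Let $\omega\in H^2(T^{n-1},T^{n-1}-\M_\ell)$ be the pull-back under $F$ of a generator of $H^2(\C,\C-\{\ell_n\})$. Since the winding number is one, $h^\ast\omega=1\times\mu$ for a generator $\mu$ of $H^2(D^2,S^1)$.

Suppose that $u=\sum_{|I|=|J|}a_IX_I\in\Lambda$ vanishes on $\M_\ell$. Then it vanishes on a tubular neighborhood, so $u\omega=0$ by excision. Therefore $0=h^\ast(u\omega)=a_JX_J\times\mu$, and $a_J=0$. This proves (1).

(2) By the description of $dF$ above, $U=F^{-1}([\ell_n,\infty))$ is a compact oriented manifold with boundary $\M_\ell$. The critical points of $-F:U\to\R$ are the $z\in\{\pm1\}^{n-1}$ with $\{j\mid z_j=-1\}\in\cS$. In angular coordinates at such a point, the Hessian is the restriction of the non-degenerate form $q(v)=\sum\ell_jz_jv_j^2$ to the hyperplane $\sum\ell_jz_jv_j=0$. This hyperplane is the $q$-orthogonal complement of $(1,\ldots,1)$, and $q(1,\ldots,1)=F(z)\neq0$. So $-F$ is a Morse function, maximal on the boundary, and $\dim H^\ast(U)\leq|\cS|$. The exact sequence of the pair and Lefschetz duality give
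\[
\dim H\leq\dim H^\ast(U)+\dim H^\ast(U,\M_\ell)\leq2|\cS|.
\]

Complex conjugation $\tau$ has degree $(-1)^{n-1}$ on $T^{n-1}$ and satisfies $F\circ\tau=\bar F$, so $\tau_\ast[\M_\ell]=(-1)^{d+1}[\M_\ell]$. Hence the ring involution of $H$ given by $(-1)^k\tau^\ast$ on $H^k$ changes the sign of the Poincar\'e pairing. The pairing thus vanishes on each of its two eigenspaces $H_+$ and $H_-$, and so pairs them perfectly with each other. The involution fixes each $X_j$, so $B\subset H_+$. By (1),
\[
2|\cS|=2\dim B\leq2\dim H_+=\dim H\leq2|\cS|.
\]
Thus $B=H_+$, and we take $C=H_-$.
\end{proof}

\section{Cohomology invariants of planar polygon spaces}\label{secinv}

Proposition \ref{balanced} gives $\dim H^0=\dim B^0+\dim B^d$. Until the proof of Theorem \ref{main} we assume that $\M_\ell$ is non-empty and connected, so that $B^d=0$ and $n\geq4$.

Let $A\subset H$ be the subalgebra generated by $1$ and $H^1$, and let $K\subset B$ be the span of the $X_J$ with $J\in\cK$. As $\cG$ is closed under passing to subsets, $K$ is an ideal of $B$. The second part of the next lemma is a case of \cite[Lemma 3.7]{schuetz}.

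\begin{lemma}\label{ideal}
\leavevmode
\begin{enumerate}
\item We have $C^1K=0$. Hence $uA^i=uB^i$ for all $u\in K$ and $i\geq 0$.
\item We have $K^d=0$, and $K^k=\{u\in H^k\mid uA^{d-1-k}=0\}$ for $0\leq k\leq d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $K^d\subset B^d=0$. A member of $\cS$ with $d-1=n-4$ elements is the complement in $[n-1]$ of a long triple, so it lies in $\cG$. Thus $K^{d-1}=0$ as well.

Let $u\in K^k$ with $k\leq d-1$. Then $uB^{d-1-k}\subset K^{d-1}=0$. For $y\in C^1$, the class $yu\in C^{k+1}$ therefore pairs trivially with $B^{d-1-k}$, so $yu=0$. Since $H^1=B^1\oplus C^1$, this proves (1), and it shows that $uA^{d-1-k}=0$.

Conversely, let $u=b+c$ with $b\in B^k$, $c\in C^k$ and $uA^{d-1-k}=0$. As $BC\subset C$, both $b$ and $c$ annihilate $B^{d-1-k}$. Then $c$ annihilates $B^{d-k}=B^{d-1-k}B^1$, so $c=0$. Any $I\in\cG$ with $|I|=k$ lies in some $J\in\cS$ with $|J|=d-1$. Up to sign, the coefficient of $X_I$ in $b$ is the coefficient of $X_J$ in $bX_{J-I}=0$. Hence $b\in K$.
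\end{proof}

So $K$ is defined by the graded ring $H$ alone. The individual classes $X_j$ are not, but their ranks can be recovered. For this we use that the ideal of a shifted complex is invariant under triangular substitutions, a standard fact in algebraic shifting \cite{kalai}.

\begin{lemma}\label{ranks}
Let $R=B$ or $R=K$. Then $\dim X_1R\geq\ldots\geq\dim X_{n-1}R$, and for rational numbers $a_j$, not all zero,
\[
\dim\Big(\sum\nolimits_j a_jX_j\Big)R=\max\{\dim X_jR\mid a_j\neq0\}.
\]
\end{lemma}

\begin{proof}
For $\cF=\cS$ or $\cF=\cG$, let $\mathfrak a_\cF\subset\Lambda$ be the ideal spanned by the $X_J$ with $J\notin\cF$. Then $B=\Lambda/\mathfrak a_\cS$ and $K=\mathfrak a_\cG/\mathfrak a_\cS$.

Let $x=\sum_{j\geq m}a_jX_j$ with $a_m\neq0$, and let $g$ be the automorphism of $\Lambda$ which sends $X_m$ to $x$ and fixes the other generators. Then $g(X_J)$ is a linear combination of $X_J$ and of monomials obtained from it by replacing $m$ with a larger index. Since $\cF$ is shifted, $g$ maps $\mathfrak a_\cF$ into itself, and hence onto itself. So $g$ induces an automorphism of $B$ with $g(R)=R$, and
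\[
\dim xR=\dim X_mR.
\]
In particular $X_{m+1}+\varepsilon X_m$ has rank $\dim X_mR$ on $R$ for every rational $\varepsilon\neq0$. A small perturbation cannot lower the rank of a linear map, so $\dim X_{m+1}R\leq\dim X_mR$. Both statements follow.
\end{proof}

\begin{proposition}\label{codim}
Let $s\geq1$.
\begin{enumerate}
\item The set $\{x\in H^1\mid\dim xK<s\}$ is a linear subspace of $H^1$. Its codimension is the number of $j\in[n-1]$ with $\dim X_jK\geq s$.
\item The set $\{x\in K^1\mid\dim xA<s\}$ is a linear subspace of $K^1$. Its codimension is the number of $j\in N$ with $\dim X_jB\geq s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $x\in H^1$ is uniquely of the form $y+\sum a_jX_j$, where $y\in C^1$ and the sum runs over the non-zero $X_j$. By Lemma \ref{ideal}(1), $y$ acts as zero on $K$. By Lemma \ref{ranks}, $\dim xK<s$ therefore holds exactly when $a_j=0$ for all $j$ with $\dim X_jK\geq s$. This proves (1).

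The non-zero $X_j$ with $j\in N$ form a basis of $K^1$, and $xA=xB$ for $x\in K^1$ by Lemma \ref{ideal}(1). So (2) follows in the same way from Lemma \ref{ranks} with $R=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\ell$ and $\ell'$ are ordered. Objects belonging to $\ell'$ carry a prime. Given an isomorphism $\varphi:H\to H'$ of graded rings, we show that $\cS=\cS'$.

If $H=0$, both families are empty. If $\dim H^0>1$, then $B^d\neq0$, so some member of $\cS$ has $n-3$ elements. Its complement in $[n-1]$ is a long pair. Hence $\{n-2,n-1\}$, $\{n-2,n\}$ and $\{n-1,n\}$ are long, and $\cS$ consists of all subsets of $[n-3]$. The same applies to $\cS'$.

We may thus assume that both spaces are non-empty and connected. Clearly $\varphi(A)=A'$, and so $\varphi(K)=K'$ by Lemma \ref{ideal}(2). Since $\dim H=2|\cS|$ and $\dim K=|\cK|$, we get $|\cS|=|\cS'|$ and $|\cG|=|\cG'|$. By Corollary \ref{triples}(1), $\ell$ and $\ell'$ have the same long triples. In particular $\cG=\cG'$ and $N=N'$.

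The codimensions in Proposition \ref{codim} are preserved by $\varphi$. A non-increasing sequence of non-negative integers of given length is determined by how many of its terms are at least $s$, for all $s\geq 1$. Therefore
\[
\dim X_jK=\dim X_j'K'\ \text{ for }j\in[n-1],\qquad\dim X_jB=\dim X_j'B'\ \text{ for }j\in N.
\]
We deduce that $c_j(\cK)=c_j(\cK')$ for every $j\in[n-1]$.
\begin{itemize}
\item If $j\in N$, every member of $\cS$ containing $j$ lies in $\cK$. So $c_j(\cK)=c_j(\cS)=\dim X_jB$, and likewise for $\ell'$.
\item If $j$ lies in no long triple, then removing $j$ from a member of $\cK$ gives a member of $\cK$. So the $X_J$ with $j\in J\in\cK$ form a basis of $X_jK$. Thus $c_j(\cK)=\dim X_jK$, and likewise for $\ell'$.
\item The remaining indices are intermediate. By Corollary \ref{triples}(2), the difference $c_j(\cK)-c_j(\cK')$ has the same value for all of them. This value is zero, because the total $\sum_{j=1}^{n-1}c_j(\cK)=\sum_kk\dim K^k$ is the same for $\ell$ and $\ell'$.
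\end{itemize}
Adding $c_j(\cG)=c_j(\cG')$ gives $c_j(\cS)=c_j(\cS')$ for all $j$. By Lemma \ref{chow}, $\cS=\cS'$.
\end{proof}

\begin{remark}
The normal length vectors of \cite{fahasc} are those without long triples. For them $K=B=A$ and $N=[n-1]$, and the argument shrinks to one step: the function $x\mapsto\dim xA$ on $H^1$ yields the numbers $c_j(\cS)$, and Lemma \ref{chow} yields the chamber.
\end{remark}

\end{document}
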